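\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Hy}{\mathbb H^3}
\newcommand{\Hb}{\overline{\mathbb H}}
\newcommand{\E}{\mathcal E}
\newcommand{\K}{\mathcal K}
\newcommand{\dv}{\,d\mathrm{vol}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\dive}{div}

\begin{document}

\title[Minimal Dimension of Limit Sets]{Minimal Hausdorff Dimension of Limit Sets\\ and the Opening of Cusps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
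We prove that on an acylindrical hyperbolizable $3$-manifold whose boundary components have genus at least two, the Hausdorff dimension of the limit set is minimized by a convex cocompact structure, and only by such structures. The existence of such a minimizer was predicted by a conjecture of Canary, Minsky and Taylor. The proof rests on an asymptotic formula which shows that a rank one cusp of a geometrically finite group of dimension greater than one can always be opened so as to lower the dimension. We also find manifolds with essential annuli, other than interval bundles, on which the minimal dimension is attained.
\end{abstract}

\maketitle

\section{Introduction}

The limit set of a hyperbolic $3$-manifold of infinite volume is usually a fractal, and its Hausdorff dimension is one of the basic invariants of the manifold. In the geometrically finite case this number is the growth rate of the orbits of the covering group, and it determines the bottom of the spectrum of the Laplacian. Since manifolds of infinite volume can be deformed, it is natural to ask which hyperbolic structures on a given manifold have the smallest limit set.

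The link between dimension, orbit growth and spectrum goes back to Patterson~\cite{Pa} and Sullivan~\cite{Su2}. Bowen~\cite{Bow} showed that among quasi-Fuchsian groups of a closed surface the dimension is minimized exactly by the Fuchsian ones, and Ruelle~\cite{Ru} showed that it varies real-analytically there. In the 1990s, Bishop and Jones~\cite{BJ} proved that the dimension is lower semi-continuous under algebraic convergence, and that it equals $2$ for geometrically infinite groups.

Canary, Minsky and Taylor~\cite{CMT} then attached to each compact hyperbolizable $3$-manifold $M$ the infimum $D(M)$ of the dimensions of the limit sets of all complete hyperbolic structures on its interior. They determined when $D(M)=1$. For acylindrical $M$ they conjectured that $D(M)$ is attained by the structure whose convex core has totally geodesic boundary. The analogous statement for the volume of the convex core is a theorem of Storm~\cite{St}.

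Their conjecture contains an existence problem. By Thurston's compactness theorem~\cite{Th} and the results of Bishop and Jones, some geometrically finite structure on an acylindrical $M$ attains $D(M)$. But this structure might lie on the boundary of the deformation space, where curves of $\partial M$ have been pinched to rank one cusps. Is the minimum attained in the interior? As far as we know, this has remained open.

Much of the later work concerns the interior. Bridgeman~\cite{Br} showed that the dimension has no local maximum on quasi-Fuchsian space. Recently Bridgeman, Canary and Sambarino~\cite{BCS} excluded critical points among moderately bent non-Fuchsian groups, and Douba, Sambarino and Vargas Pallete~\cite{DSV} examined whether round limit sets are local minima. At the boundary, McMullen~\cite{Mc} and Canary and Taylor~\cite{CT} proved continuity theorems, but these do not tell in which direction the dimension moves. Finer information is available for quadratic Julia sets near the parabolic parameter $1/4$, by work of Havard and Zinsmeister~\cite{HZ} and Jaksztas~\cite{Ja}. There the limiting dimension $\delta$ is below $3/2$, and a singular term of order $\delta-1/2$ dominates the variation.

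In this paper we answer the question affirmatively. For every acylindrical $M$ with a boundary component of genus at least two, all minimizers are geometrically finite and free of rank one cusps (Theorem~\ref{main}). In particular they are convex cocompact when $\partial M$ contains no torus. We do not decide whether the minimizer is unique, or whether its convex core has totally geodesic boundary.

The main step is Theorem~\ref{asym}. Through each geometrically finite group with a rank one cusp and with dimension $\delta>1$ we construct a smooth curve of discrete faithful representations $\rho_t$, defined for small real $t$ of both signs, along which the dimension is
\[
\delta+at-b|t|^{\delta-1/2}+o\bigl(|t|^{\delta-1/2}\bigr),\qquad b>0 .
\]
Along this curve the cusp becomes a geodesic whose complex length has argument $\pm\pi/4$. This choice serves two purposes. The squares of the two directions are opposite, so the sign of the unknown term $at$, which may dominate when $\delta\ge 3/2$, is at our disposal. Moreover $|\sinh\zeta|>|\zeta|$ on both rays, and this makes $b$ positive for every $\delta\in(1,2)$.

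Sections~\ref{prel} and~\ref{fam} collect known facts about single groups and about their deformations, and produce the curve $\rho_t$. In section~\ref{dim} we describe the deformed manifolds and prove the asymptotic formula. In section~\ref{min} we deduce the minimization theorem. In section~\ref{ann} we show that $D(M)$ can also be attained, with $D(M)>1$, when $M$ contains an essential annulus (Theorem~\ref{cyl} and Example~\ref{ex}). In this respect $D(M)$ differs from the minimal volume of the convex core~\cite{St}.

\section{Preliminaries on Kleinian Groups}\label{prel}

We write points of $\Hy$ as $x=(z,y)$ with $z\in\C$ and $y>0$. The group $GL_2(\C)$ acts smoothly on the closed ball $\Hb=\Hy\cup\hat\C$, and
\begin{equation}\label{height}
y(gx)=\frac{|\det g|\,y}{|g_{21}z+g_{22}|^2+|g_{21}|^2y^2}.
\end{equation}
The Laplacian $\Delta$ is taken to be non-negative. For $\mathbf v=(v_1,v_2)\in\C^2\setminus\{0\}$ set
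\[
K(x,\mathbf v)=\frac{y}{|v_1-v_2z|^2+|v_2|^2y^2}.
\]
Then $K(x,(\xi,1))$ is the Poisson kernel, $K(gx,g\mathbf v)=K(x,\mathbf v)$ for $g\in SL_2(\C)$, and $\Delta K^\alpha=\alpha(2-\alpha)K^\alpha$.

A Kleinian group will be a finitely generated, torsion-free, discrete subgroup $\Gamma$ of $PSL_2(\C)$. Such a group lifts to $SL_2(\C)$~\cite{Cu}, and we fix a lift. We denote by $\Lambda$ its limit set, by $\Omega$ its domain of discontinuity, and by $d(\Gamma)$ the Hausdorff dimension of $\Lambda$. We put $N=\Hy/\Gamma$ and $X=(\Hy\cup\Omega)/\Gamma$. The bottom of the spectrum $\lambda_0(N)$ is the infimum of $\int|\nabla f|^2/\int f^2$ over non-zero $f\in C_c^\infty(N)$.

\begin{thm}\label{known}
Let $\Gamma$ be a Kleinian group and let $d=d(\Gamma)$.
\begin{itemize}
\item[(a)] If $N$ is homeomorphic to the interior of a compact manifold, then $\lambda_0(N)=d(2-d)$ when $d\ge1$, and $\lambda_0(N)=1$ otherwise \cite[Theorem~2.1]{CMT}.
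\item[(b)] If $\Gamma$ is not geometrically finite, then $d=2$ \cite{BJ}.
\item[(c)] If $\Gamma$ is non-elementary and geometrically finite, then $d$ is the exponent of convergence of its Poincar\'e series, and $d<2$ unless $N$ has finite volume \cite{Su2,Tu}.
\end{itemize}
\end{thm}

Suppose now that $\Gamma$ is non-elementary and geometrically finite, and put
\[
\delta=d(\Gamma),\qquad \lambda=\delta(2-\delta).
\]
Let $\Pi_1,\dots,\Pi_l$ represent the conjugacy classes of maximal parabolic subgroups. Whenever we deal with $\Pi_j$, we use coordinates adapted to it. In the rank one case this means that $\Pi_j$ is generated by $q_j:z\mapsto z+1$, and we set $h_j(x)=\sqrt{(\im z)^2+y^2}$. In the rank two case $\Pi_j$ is generated by $q_j:z\mapsto z+1$ and a translation $z\mapsto z+\tau_j$, and we set $h_j(x)=y$.

For large $R$, the subsets $\{h_j\ge R/2\}$ of $\C\times[0,\infty)$ avoid $\Lambda$, their quotients by the groups $\Pi_j$ embed disjointly in $X$, and the rest of $X$ is relatively compact~\cite{Bo}. We fix such an $R$. A set defined by inequalities on $h_j$ will be denoted in the same way as its quotient by $\Pi_j$. The compact manifold with corners
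\[
Y=X\setminus\bigcup_j\{h_j>4R\}
\]
is a deformation retract of $X$. We call $\{R\le h_j\le4R\}$ the $j$-th collar.

Sullivan~\cite{Su2} proved that the $\delta$-conformal density of $\Gamma$ on $\Lambda$ has no atoms. Its Poisson transform $\phi$ is a positive function on $N$ with $\Delta\phi=\lambda\phi$, and $\phi\in L^2(N)$ if $\delta>1$. In coordinates adapted to $\Pi_j$, the density is a $\Pi_j$-invariant Radon measure $\nu_j$ on $\Lambda\cap\C$. Choose a bounded Borel fundamental set $S_j$ for $\Pi_j$ in $\Lambda\cap\C$. Then $0<\nu_j(S_j)<\infty$ and
\begin{equation}\label{phi}
\phi(x)=\sum_{q\in\Pi_j}\int_{S_j}K\bigl(x,q(\xi,1)\bigr)^\delta\,d\nu_j(\xi).
\end{equation}
Near a finite point of $\Omega$, in any upper half-space coordinates, $y^{-\delta}\phi$ is positive and smooth up to the boundary.

\section{Preliminaries on Families of Kleinian Groups}\label{fam}

Throughout, $M$ is a compact orientable $3$-manifold which is hyperbolizable (its interior admits a complete hyperbolic metric) and has a boundary component of genus at least two. It is acylindrical if $\partial M$ is incompressible and every proper $\pi_1$-injective map of an annulus into $M$ is properly homotopic into $\partial M$.

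Let $AH(M)$ be the space of conjugacy classes of discrete faithful representations $\rho:\pi_1(M)\to PSL_2(\C)$, with the algebraic topology. We write $d(\rho)$ for the dimension of the limit set of the image and $N_\rho$ for the quotient manifold, which has infinite volume. Let $MP(M)$ be the set of geometrically finite $\rho\in AH(M)$ with no rank one cusp. If $\partial M$ contains no torus, these are exactly the convex cocompact representations.

\begin{thm}\label{knownfam}
The following statements hold.
\begin{itemize}
\item[(a)] A limit of discrete faithful representations of $\pi_1(M)$ is discrete and faithful \cite{Jor}, and $d$ is lower semi-continuous on $AH(M)$ \cite{BJ}.
\item[(b)] The set $MP(M)$ is open in $AH(M)$ \cite{Ma}, and the geometrically finite representations are dense in $AH(M)$ \cite{NS,Oh}.
\item[(c)] If $M$ is acylindrical, then $AH(M)$ is compact \cite{Th}. Moreover, for every $\rho\in AH(M)$ the manifold $N_\rho$ is homeomorphic to the interior of $M$ \cite{Bon,Joh}, and $d(\rho)>1$ \cite[Theorem~2.2]{CMT}.
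\end{itemize}
\end{thm}

We also use the smoothness of the representation variety; see \cite[Theorem~8.44]{Ka} and~\cite{MP}.

\begin{thm}\label{smooth}
Let $\Gamma\subset SL_2(\C)$ be the lift of a non-elementary geometrically finite Kleinian group. Near the inclusion, $\Hom(\Gamma,SL_2(\C))$ is a complex manifold, and its tangent space at the inclusion is the space of all cocycles $Z^1(\Gamma,\mathfrak{sl}_2(\C))$.
\end{thm}

From now until the end of section~\ref{dim}, $\Gamma$ is non-elementary and geometrically finite, and $\Pi_1$ has rank one. In particular $\Omega\ne\emptyset$ and $\delta<2$. For real $t$ put
\[
J_t=\begin{pmatrix}0&1\\ it&0\end{pmatrix},\qquad r=|t|^{1/2},\qquad \eta=re^{\pm i\pi/4},
\]
where the sign is that of $t$. Thus $\eta^2=it$, and $J_t$ has eigenvectors $(1,\eta)$ and $(1,-\eta)$ with eigenvalues $\eta$ and $-\eta$. The map $\exp J_0$ is $q_1$, and for $t\neq0$ the map $\exp J_t$ is loxodromic with complex length $2\eta$.

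The next lemma says that one cusp can be deformed independently of the others. We include a proof. Attaching cohomology classes to cusps by means of series is an idea used by Sullivan in~\cite{Su1}.

\begin{lem}\label{curve}
There are representations $\rho_t:\Gamma\to SL_2(\C)$ and matrices $k_{j,t}\in GL_2(\C)$, depending smoothly on small $t\in\R$, such that $\rho_0$ is the inclusion, $k_{j,0}=I$, and the representations $\pi_{j,t}=k_{j,t}^{-1}\,\rho_t|_{\Pi_j}\,k_{j,t}$ have the following form.
\begin{itemize}
\item[(1)] $\pi_{1,t}(q_1)=\pm\exp J_t$.
\item[(2)] If $j\ge2$, then $\pi_{j,t}(q_j)=q_j$. In the rank two case, the second generator is sent to a translation $z\mapsto z+\tau_j(t)$.
\end{itemize}
\end{lem}

\begin{proof}
We first show that $\rho\mapsto(\tr\rho(q_1),\dots,\tr\rho(q_l))$ is a submersion at the inclusion. Fix $j$. In coordinates adapted to $\Pi_j$ consider the closed $\mathfrak{sl}_2(\C)$-valued form
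\[
\omega=\begin{pmatrix}z&-z^2\\1&-z\end{pmatrix}dz
\]
on $\Hy$. It satisfies $g^*\omega=\Ad(g)\omega$ for every translation $g$. Equip $\mathfrak{sl}_2(\C)$ with norms $|\cdot|_x$, $x\in\Hy$, such that $|\Ad(g)A|_{gx}=|A|_x$ for all $g\in SL_2(\C)$. By homogeneity, $|\omega|_x$ and $|J_0|_x$ are constant multiples of $y^2$ and $y^{-1}$ respectively.

For fixed $x$ the function $h_j$ is bounded on $\Gamma x$. So the cosets in $\Pi_j\backslash\Gamma$ have representatives $\gamma$ for which the points $\gamma x$ lie in a bounded Euclidean set, and for these $y(\gamma x)\le Ce^{-\mathrm{dist}(x,\gamma x)}$. Since $\delta<2$, the series
\[
\hat\omega=\sum_{\gamma\in\Pi_j\backslash\Gamma}\Ad(\gamma^{-1})\gamma^*\omega
\]
converges locally uniformly. It defines a closed equivariant form, and $c(\gamma)=\int_{x_0}^{\gamma x_0}\hat\omega$ is a cocycle.

Now use coordinates adapted to $\Pi_k$, so that $q_k=\pm(I+J_0)$. The derivative of $\tr\rho(q_k)$ in the direction $c$ is
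\[
\tr\bigl(c(q_k)q_k\bigr)=\pm\int_{x_0}^{q_kx_0}\tr(J_0\hat\omega).
\]
The scalar form $\tr(J_0\hat\omega)$ is closed and $q_k$-invariant, so we may integrate along $[0,1]\times\{y\}$ for any $y$. This segment has length $y^{-1}$. If $k=j$, the trivial coset contributes $\pm1$. By~\eqref{height}, all the other terms together contribute at most
\[
C\int_0^1\sum_g\bigl(|g_{21}z+g_{22}|^2+|g_{21}|^2y^2\bigr)^{-2}dz,
\]
where $g$ runs over matrices with $g_{21}\ne0$, one for each remaining coset. This is finite for $y=1$ and decreases to $0$ as $y\to\infty$. Hence the derivative is $\pm1$ for $k=j$ and $0$ for $k\ne j$. By Theorem~\ref{smooth}, the trace map is a submersion.

We can therefore choose a smooth curve $\rho_t$ with $\tr\rho_t(q_1)=\pm\tr\exp J_t$ and $\tr\rho_t(q_j)=\tr q_j$ for $j\ge2$. Two elements of $SL_2(\C)$ which have the same trace, and for which $(0,1)$ is a cyclic vector, are conjugate by a unique matrix fixing $(0,1)$. This matrix depends smoothly on the pair, and it gives $k_{j,t}$. Finally, an element commuting with $q_j$ is a translation.
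\end{proof}

\section{The Dimension as a Function of the Parameter}\label{dim}

We begin by building the quotient manifold of $\rho_t$ from $Y$ and from elementary models. This is a version of the Ehresmann--Thurston principle, made explicit because we need smooth dependence on $t$ up to the conformal boundary.

Let $V_{j,t}$ be the quotient by $\pi_{j,t}(\Pi_j)$ of the complement of its fixed points in $\Hb$. For $x=(z,y)\in\C\times[0,\infty)$ define $A_{j,t}(x)\in SL_2(\C)$ as follows. For $j=1$,
\[
A_{1,t}(x)=\exp(\sigma J_t)\exp(-\sigma J_0),\qquad\sigma=\re z .
\]
For the other rank one cusps, $A_{j,t}=I$. For rank two cusps, $A_{j,t}(x)$ is the translation by $(\tau_j(t)-\tau_j)\im z/\im\tau_j$. In every case $A_{j,t}(qx)=\pi_{j,t}(q)A_{j,t}(x)q^{-1}$ for $q\in\Pi_j$, so the map
\[
\Psi_{j,t}(x)=A_{j,t}(x)\cdot x
\]
is equivariant. For $j\ge2$ it induces a diffeomorphism $V_{j,0}\to V_{j,t}$ which is $(1+O(t))$-bilipschitz on the interior.

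\begin{lem}\label{tube}
Let $R'>0$. For small $t\ne0$, the map $\Psi_{1,t}$ embeds $\{h_1\le R'\}$ in the solid torus $V_{1,t}$. The closure of the complement of its image is a product $\{h_1=R'\}\times[0,1]$.
\end{lem}

\begin{proof}
Let $E$ be the half-disc $\{\re z=0,\ h_1\le R'\}$. For $x\in E$ and $\sigma\in\R$ we have $\Psi_{1,t}(x+\sigma)=\exp(\sigma J_t)x$. The flow $\exp(\sigma J_t)$ is transverse to $E$ for small $t$, so $\Psi_{1,t}$ is a local diffeomorphism on $\{h_1\le R'\}$. The function
\begin{equation}\label{P}
P(x)=\frac{K(x,(1,\eta))}{K(x,(1,-\eta))}=\frac{|1+\eta z|^2+r^2y^2}{|1-\eta z|^2+r^2y^2}
\end{equation}
satisfies $P(\exp(\sigma J_t)x)=e^{4\sigma\re\eta}P(x)$. We have $\log P=O(r)$ on $E$, and $\re\eta=r/\sqrt2$. Hence $\exp(\sigma J_t)E$ can meet $E$ only if $|\sigma|\le\sigma_0$, with $\sigma_0$ independent of $t$. For small $t$, the function $\re z$ increases strictly along the flow lines through $E$ during the times $|\sigma|\le\sigma_0$. So $\sigma=0$, and $\Psi_{1,t}$ is injective on $\{h_1\le R'\}$. By equivariance and compactness it induces an embedding of the quotient.

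The closed disc $\{P=1\}$ is a global cross-section of the flow, so $V_{1,t}\cong(\R/\Z)\times\{P=1\}$. The image of $\{h_1\le R'\}$ is invariant under the flow, and is the product of $\R/\Z$ with a half-disc cut off by a properly embedded arc. The other side of this arc is again a disc.
\end{proof}

Let $T_{j,t}=V_{j,t}\setminus\Psi_{j,t}(\{h_j<R\})$. Form a manifold $X_t$ from $Y$ and the pieces $T_{j,t}$ by identifying the $j$-th collar with its image under $\Psi_{j,t}$. We regard $Y$ and $T_{j,t}$ as subsets of $X_t$, and we denote the interior of $X_t$ by $N_t$.

\begin{prop}\label{glue}
For small $t$ the representation $\rho_t$ is discrete and faithful, and $N_t$ is homeomorphic to $N$. There is a metric on $N_t$ which makes it isometric to $\Hy/\rho_t(\Gamma)$ and has the following properties.
\begin{itemize}
\item[(1)] On $T_{j,t}$ it is the metric of $V_{j,t}$.
\item[(2)] In every upper half-space chart of $Y$, it is $y^{-2}$ times a Riemannian metric which is smooth in $(x,t)$ up to $y=0$ and Euclidean for $t=0$.
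\end{itemize}
\end{prop}

\begin{proof}
Let $\tilde Y\subset\Hy\cup\Omega$ be the preimage of $Y$, which is its universal cover. Choose a smooth compactly supported function $\vartheta$ on $\Hy\cup\Omega$ with $\sum_\gamma\vartheta(\gamma^{-1}x)=1$ on $\tilde Y$. The matrix function $\sum_\gamma\vartheta(\gamma^{-1}x)\rho_t(\gamma)\gamma^{-1}$ is a smooth solution on $\tilde Y$ of
\begin{equation}\label{B}
B_t(\gamma x)=\rho_t(\gamma)B_t(x)\gamma^{-1}\quad(\gamma\in\Gamma),\qquad B_0=I .
\end{equation}
Over $\{h_j>R/2\}$ another solution is the equivariant extension of $k_{j,t}A_{j,t}$. Interpolating linearly with $\Gamma$-invariant cut-off functions, we obtain a smooth solution $B_t$ of~\eqref{B} which equals $k_{j,t}A_{j,t}$ on the $j$-th collar.

Since $Y$ is compact, for small $t$ the matrices $B_t(x)$ are invertible and $F_t(x)=B_t(x)\cdot x$ is a $\rho_t$-equivariant local diffeomorphism $\tilde Y\to\Hb$. It sends points of $\Hy$ into $\Hy$ and points of $\Omega$ into $\hat\C$. On the $j$-th collar $F_t=k_{j,t}\circ\Psi_{j,t}$. Hence the pull-back of the hyperbolic metric by $F_t$ matches the metrics of the pieces $T_{j,t}$. This gives a hyperbolic metric on $N_t$ satisfying (1), and (2) follows from~\eqref{height}.

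Let $t\neq0$. The set $Y\cup T_{1,t}$ is compact, each $T_{j,t}$ with $j\ge 2$ is a closed subset of a complete model, and each point of $\partial X_t$ has a neighborhood modelled on a hyperbolic half-space. So every divergent path in $N_t$ has infinite length, and $N_t$ is complete. By Lemma~\ref{tube}, $X_t$ is obtained from $Y$ by attaching product regions. Thus $N_t$ is homeomorphic to $N$, and $Y\to X_t$ is a homotopy equivalence. The holonomy of $N_t$ is therefore $\rho_t$, and completeness gives the remaining assertions.
\end{proof}

\subsection{Asymptotics of Dimension}

The results of sections~\ref{min} and~\ref{ann} depend on the following theorem.

\begin{thm}\label{asym}
Let $\Gamma$ be a geometrically finite Kleinian group with a rank one cusp $\Pi_1$ and with $\delta=d(\Gamma)>1$. Let $\rho_t$ be as in Lemma~\ref{curve}. Then there are $a\in\R$ and $b>0$ such that
\[
d(\rho_t)=\delta+at-b|t|^{\delta-1/2}+o\bigl(|t|^{\delta-1/2}\bigr)\qquad\text{as }t\to0 .
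\]
In particular, $d(\rho_t)<\delta$ for all small $t\ne0$ with $at\le0$.
\end{thm}

We shall construct a positive approximate eigenfunction on $N_t$ and compute its defect. Put
\[
\beta=\delta-\tfrac12\in\bigl(\tfrac12,\tfrac32\bigr),\qquad\varepsilon=|t|+|t|^\beta .
\]
Note that
\begin{equation}\label{orders}
|t|^\beta=r^{2\delta-1},\qquad\varepsilon=O(r),\qquad r^3+r\varepsilon+\varepsilon^2=o(|t|^\beta).
\end{equation}
All constants below are independent of $t$. We deform the series~\eqref{phi} by setting
\begin{equation}\label{v}
v_{j,t}(x)=\sum_{q\in\Pi_j}\int_{S_j}K\bigl(x,\pi_{j,t}(q)(\xi,1)\bigr)^\delta\,d\nu_j(\xi).
\end{equation}
The series converges, geometrically in the loxodromic case and because $\delta>1$ in the other cases. It defines a positive function on the interior of $V_{j,t}$ with $\Delta v_{j,t}=\lambda v_{j,t}$, and $v_{j,0}=\phi$. For small $t$ the compact set $\overline{S_j}$ lies in $\Psi_{j,t}(\{h_j<R\})$. So $y^{-\delta}v_{j,t}$ is positive and smooth up to the boundary in the charts of $T_{j,t}$.

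\begin{lem}\label{series}
Let $\K$ be a compact subset of $(\C\times[0,\infty))\setminus\Lambda$.
\begin{itemize}
\item[(a)] There are a smooth function $\dot v$ and a constant $\kappa>0$, the latter depending only on $\delta$, such that in every $C^k(\K)$
\[
y^{-\delta}v_{1,t}=y^{-\delta}\phi+t\dot v-\kappa\,\nu_1(S_1)|t|^\beta+o(|t|^\beta).
\]
\item[(b)] For $j\ge2$, the function $y^{-\delta}v_{j,t}$ is smooth in $(x,t)$ for $x\in\K$ and small $t$. Moreover $v_{j,t}\circ\Psi_{j,t}=(1+O(t))\phi$ uniformly on $\{h_j\ge R\}$.
\end{itemize}
\end{lem}

\begin{proof}
(a) We have $\exp(nJ_t)=c_nI+s_nJ_t$, where $c_n=\cosh n\eta$ and $s_n=\eta^{-1}\sinh n\eta$. Hence $y^{-\delta}v_{1,t}=\int_{S_1}\sum_{n\in\Z}Q_n^{-\delta}\,d\nu_1(\xi)$, where
\[
Q_n=\bigl|s_n(1-it\xi z)+c_n(\xi-z)\bigr|^2+y^2\bigl|c_n+it\xi s_n\bigr|^2 .
\]
The estimates that follow are uniform in $(x,\xi)\in\K\times\overline{S_1}$, and they hold for any fixed number of $x$-derivatives.

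Each $Q_n$ is smooth in $t$. It is positive at $t=0$, since $\xi+n\in\Lambda$. So any fixed finite set of terms has a Taylor expansion in $t$ with remainder $O(t^2)$.

For $n\neq0$ write $Q_n=|s_n|^2G(\zeta_n,t)$, where $\zeta_n=\eta\coth n\eta$ and
\[
G(\zeta,t)=|1-it\xi z+\zeta(\xi-z)|^2+y^2|\zeta+it\xi|^2 .
\]
The function $H(\zeta,t)=G(\zeta,t)^{-\delta}+G(-\zeta,t)^{-\delta}$ is smooth near $(0,0)\in\C\times\R$ and even in $\zeta$. Therefore
\begin{equation}\label{H}
H=2+O(|\zeta|^2+|t|),\qquad\nabla_\zeta H=O(|\zeta|).
\end{equation}
Since $\arg\eta=\pm\pi/4$, we have $|\zeta_n|\le C(n^{-1}+r)$ for $n\ge1$. Fix $n_0$ so large that~\eqref{H} applies to $H_n(t)=H(\zeta_n,t)$ for all $n>n_0$ and all small $t$. Then
\begin{equation}\label{Hn}
H_n(t)=2+O(n^{-2}+r^2).
\end{equation}

For $\sigma>0$,
\[
\bigl|\sinh(e^{\pm i\pi/4}\sigma)\bigr|^2=\frac{\cosh(\sqrt2\sigma)-\cos(\sqrt2\sigma)}2=\sum_{k\ge0}\frac{(\sqrt2\sigma)^{4k+2}}{(4k+2)!}=\sigma^2+\frac{\sigma^6}{90}+\cdots .
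\]
Consequently the function
\[
f(\sigma)=\sigma^{-2\delta}-\bigl|\sinh(e^{i\pi/4}\sigma)\bigr|^{-2\delta}
\]
is positive, is less than $\sigma^{-2\delta}$, and is $O(\sigma^{4-2\delta})$ at $0$. As $1<\delta<2$, it is bounded and integrable. Put $\kappa=2\int_0^\infty f>0$. Pairing $n$ with $-n$, we obtain
\begin{equation}\label{split}
\sum_{|n|>n_0}Q_n^{-\delta}=\sum_{n>n_0}n^{-2\delta}H_n(t)-r^{2\delta}\sum_{n>n_0}f(nr)H_n(t).
\end{equation}
The Riemann sums $r\sum_{n>n_0}f(nr)$ tend to $\kappa/2$. By~\eqref{Hn}, the last term of~\eqref{split}, with its sign, is therefore $-(\kappa+o(1))r^{2\delta-1}$.

It remains to expand the first sum. We have $\zeta_n=n^{-1}g(in^2t)$, where $g(w)=\sqrt w\coth\sqrt w$ is holomorphic for $|w|<\pi^2$. So for $nr\le1$,
\[
\zeta_n=O(n^{-1}),\qquad\partial_t\zeta_n=O(n),\qquad\partial_t^2\zeta_n=O(n^3).
\]
With~\eqref{H} this gives $H_n'=O(1)$ and $H_n''=O(n^2)$ in that range. Using Taylor's formula when $nr\le1$ and~\eqref{Hn} when $nr>1$, we get
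\[
|H_n(t)-H_n(0)-tH_n'(0)|\le C\min\{n^2r^4,r^2\}.
\]
Since $n^{-2\delta}\le n^{-2}$, these remainders contribute at most
\[
C\sum_{n\ge1}\min\{r^4,r^2n^{-2}\}=O(r^3)=o(|t|^\beta).
\]
The series $\sum n^{-2\delta}H_n'(0)$ converges, and integration over $S_1$ gives (a).

(b) In the rank one case $v_{j,t}=\phi$. In the rank two case $\Psi_{j,t}(z,y)=(\ell_tz,y)$, where $\ell_t$ is the real-linear map which fixes $1$ and sends $\tau_j$ to $\tau_j(t)$. The terms of $y^{-\delta}v_{j,t}$ are the integrals of $(|z-\xi-\ell_tw|^2+y^2)^{-\delta}$, $w\in\Z+\Z\tau_j$. On $\K$, each of their derivatives in $(x,t)$ is $O((1+|w|)^{-2\delta})$, which is summable. Moreover, for $y\ge R$ and $\xi\in S_j$,
\[
|\ell_t(z-w)-\xi|^2+y^2=(1+O(t))\bigl(|z-w-\xi|^2+y^2\bigr).
\]
This proves (b).
\end{proof}

Let $\chi_j$ be a smooth function of $h_j$ with values in $[0,1]$, equal to $0$ for $h_j\le2R$ and to $1$ for $h_j\ge3R$. Extend it from the $j$-th collar by $1$ on the rest of $T_{j,t}$ and by $0$ on the rest of $X_t$. On $N_t$ define
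\[
u_t=\Bigl(1-\sum_j\chi_j\Bigr)\phi+\sum_j\chi_jv_{j,t},\qquad U_t=\frac{(\Delta_t-\lambda)u_t}{u_t},\qquad d\mu_t=u_t^2\dv_t,
\]
where $\Delta_t$ and $\mathrm{vol}_t$ refer to the metric of $N_t$. The function $u_t$ is smooth and positive, and $U_t$ vanishes outside $Y$.

\begin{lem}\label{defect}
We have $\|U_t\|_\infty=O(\varepsilon)$, and there is $a_0\in\R$ such that
\[
\int U_t\,d\mu_t=a_0t+2\pi\kappa\,\nu_1(S_1)^2|t|^\beta+o(|t|^\beta).
\]
\end{lem}

\begin{proof}
On the $j$-th collar, the function $v_{j,t}$ is read in $Y$ as $v_{j,t}\circ\Psi_{j,t}$. The map $\Psi_{j,t}$ and the positive ratio $(y\circ\Psi_{j,t})/y$ are smooth in $(x,t)$ there. So Lemma~\ref{series} shows that $g_t=u_t/\phi$ satisfies
\begin{equation}\label{g}
g_t=1+t\dot g-\kappa\,\nu_1(S_1)|t|^\beta\,\frac{\chi_1y^\delta}{\phi}+o(|t|^\beta)\qquad\text{in }C^2(Y),
\end{equation}
for some smooth $\dot g$. Here $y$ is the coordinate adapted to $\Pi_1$.

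Let $L_tg=\phi^{-1}(\Delta_t-\lambda)(\phi g)$. By Proposition~\ref{glue}(2), in a chart of $Y$ the operator $\Delta_t$ is a polynomial of degree two in $y\partial_y$, $y\partial_{\re z}$ and $y\partial_{\im z}$, with coefficients smooth in $(x,t)$. Conjugation by $\phi$ preserves this form. Hence the coefficients of $L_t$ are smooth in $(x,t)$ up to the boundary, and so is $d\mathrm{vol}_t/d\mathrm{vol}_0$. Also $L_01=0$, and $\phi^2\dv_0$ is a finite measure.

Since $U_t=g_t^{-1}L_tg_t$, the first assertion follows from~\eqref{g}. By~\eqref{g} and~\eqref{orders},
\[
\int U_t\,d\mu_t=\int_Yg_t\,(L_tg_t)\,\phi^2\dv_t=a_0t-\kappa\,\nu_1(S_1)\,\mathcal I\,|t|^\beta+o(|t|^\beta),
\]
where
\[
\mathcal I=\int_Y\phi\,(\Delta_0-\lambda)(\chi_1y^\delta)\dv_0 .
\]

We claim that $\mathcal I=-2\pi\nu_1(S_1)$. In terms of Euclidean operators,
\[
(\Delta_0-\lambda)(\chi_1y^\delta)=-y^{3-\delta}\dive\bigl(y^{2\delta-1}\nabla\chi_1\bigr).
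\]
This function is supported in the first collar and does not depend on $\re z$. By~\eqref{phi},
\[
\int_0^1\phi\,d(\re z)=C_\delta\,y^\delta\int_{S_1}\Phi_\xi\,d\nu_1(\xi),\qquad\Phi_\xi=\bigl((\im z-\im\xi)^2+y^2\bigr)^{1/2-\delta},
\]
where $C_\delta=\int_\R(1+\sigma^2)^{-\delta}d\sigma$.

In the half-plane with coordinates $(\im z,y)$, the field $y^{2\delta-1}\nabla\Phi_\xi$ is divergence free. It vanishes on $y=0$ away from the point $(\im\xi,0)$, and $\chi_1=0$ near that point. Integrating by parts twice, we find that
\[
-\int\Phi_\xi\dive\bigl(y^{2\delta-1}\nabla\chi_1\bigr)=\int y^{2\delta-1}\nabla\Phi_\xi\cdot\nabla\chi_1
\]
is the outward flux of this field through a large half-circle centered at $(\im\xi,0)$. The flux equals $(1-2\delta)\int_0^\pi\sin^{2\delta-1}\theta\,d\theta$. Euler's beta integrals give $C_\delta\int_0^\pi\sin^{2\delta-1}\theta\,d\theta=\pi/(\delta-\frac12)$, and the claim follows.
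\end{proof}

\begin{lem}\label{mass}
There is $m\in(0,\infty)$ such that $\mu_t(N_t)=m+O(r)$ for small $t\ne0$.
\end{lem}

\begin{proof}
Let $\psi$ be a cut-off function of the same kind as $\chi_1$, but with its transition inside $\{3R<h_1<4R\}$. By~\eqref{g}, Lemma~\ref{series}(b) and the fact that $\phi\in L^2(N)$, the integral $\int(1-\psi)\,d\mu_t$ is a positive constant plus $O(\varepsilon)$. It remains to show that $\int\psi\,v_{1,t}^2\dv_t$ is a constant plus $O(r)$.

Replace the exponent $\delta$ in~\eqref{v} by $\alpha$, keeping the measure $\nu_1$, and let $v_t'$ be the derivative of the resulting function at $\alpha=\delta$. Then $(\Delta_t-\lambda)v_t'=(2-2\delta)v_{1,t}$. In the boundary charts of the compact piece $T_{1,t}$, the functions $\psi v_{1,t}$ and $v_t'$, their gradients and their Laplacians are $O(y^\delta(1+|\log y|))$. They are thus square integrable, and Green's formula gives
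\begin{equation}\label{green}
(2-2\delta)\int\psi\,v_{1,t}^2\dv_t=\int v_t'\,(\Delta_t-\lambda)(\psi v_{1,t})\dv_t .
\end{equation}
The integrand on the right is supported in the first collar. There, by~\eqref{g}, we have $(\Delta_t-\lambda)(\psi v_{1,t})=\phi\,(L_0\psi+O(r))$.

The decomposition~\eqref{split} and the upper bounds for its terms remain valid with $\delta$ replaced by any complex $\alpha$ in a small disc about $\delta$, on which $1<\re\alpha<2$. They show that $\sum_nQ_n^{-\alpha}$ differs from its value at $t=0$ by $O(r^2+r^{2\re\alpha-1})=O(r)$. By Cauchy's estimate the same holds for its derivative at $\alpha=\delta$. Hence on the collar
\[
|v_t'\circ\Psi_{1,t}-v_0'|\le Cr\,y^\delta(1+|\log y|).
\]
As $y^{2\delta-3}(1+|\log y|)$ is integrable near $y=0$, the right side of~\eqref{green} equals $\int v_0'\,\phi\,L_0\psi\dv_0+O(r)$.
\end{proof}

The last step uses two standard tools, the ground state representation and the IMS localization formula (see~\cite{CFKS}). Let $\|\cdot\|$ be the norm of $L^2(\mu_t)$, let $\overline w$ be the $\mu_t$-mean of a function $w$, and let $\E(w)=\int|\nabla w|^2d\mu_t$. For $w\in C_c^\infty(N_t)$, integration by parts gives
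\begin{equation}\label{ground}
\int|\nabla(u_tw)|^2\dv_t-\lambda\|w\|^2=\E(w)+\int U_tw^2\,d\mu_t .
\end{equation}

\begin{lem}\label{gap}
There are constants $C_0,C_1$ such that, for all small $t\neq0$ and all $w\in C_c^\infty(N_t)$,
\begin{gather}
\|w-\overline w\|^2\le C_0\,\E(w),\label{poinc}\\
\tfrac12\E(w)+\int U_tw^2\,d\mu_t\ge\bigl(\overline{U_t}-C_1\varepsilon^2\bigr)\|w\|^2.\label{pert}
\end{gather}
\end{lem}

\begin{proof}
Put $c=(1-\lambda)/4>0$. Call an open subset of $N_t$ elementary if it is isometric to an open subset of $\Hy$ or of the interior of some $V_{j,t}$. These manifolds have $\lambda_0=1$ by Theorem~\ref{known}(a). So for small $t$, formula~\eqref{ground} and Lemma~\ref{defect} give $\E(w)\ge2c\|w\|^2$ whenever $w$ is supported in an elementary set.

Cover $X_t$ by the sets $T_{j,t}\setminus\{h_j=R\}$ and by finitely many charts of $Y$, independent of $t$, on each of which $F_t$ is injective for small $t$. All these sets meet $N_t$ in elementary sets. Choose functions $\theta_k$ subordinate to this cover with $\sum\theta_k^2=1$. We take them smooth up to the boundary, independent of $t$ on $Y$, and with differentials supported in $Y\setminus\bigcup_j\{h_j>3R\}$. With $\Theta=\sum|\nabla\theta_k|^2$ we have
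\[
2c\|w\|^2\le\sum_k\E(\theta_kw)=\E(w)+\int\Theta w^2\,d\mu_t .
\]
By Proposition~\ref{glue}(2), $\Theta=O(y^2)$ in the charts of $Y$. Hence there is a compact, connected, smoothly bounded domain $Y_0\subset Y\cap N$, independent of $t$, outside which $\Theta\le c$. Therefore
\[
c\|w\|^2\le\E(w)+C\int_{Y_0}w^2\,d\mu_t .
\]

Since $N_t$ is complete and $\mu_t$ is finite, the constants are limits of compactly supported functions in the norm $(\|w\|^2+\E(w))^{1/2}$. So the last inequality also holds for $w$ minus its mean over $Y_0$. On $Y_0$ the metrics and the densities of $\mu_t$ are uniformly comparable. The usual Poincar\'e inequality on $Y_0$ now gives~\eqref{poinc}.

Finally,
\[
\Bigl|\int(U_t-\overline{U_t})w^2\,d\mu_t\Bigr|=\Bigl|\int(U_t-\overline{U_t})(w-\overline w)(w+\overline w)\,d\mu_t\Bigr|\le4\|U_t\|_\infty\|w-\overline w\|\,\|w\| .
\]
By~\eqref{poinc} this is at most $\frac12\E(w)+8C_0\|U_t\|_\infty^2\|w\|^2$, which proves~\eqref{pert}.
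\end{proof}

\begin{proof}[Proof of Theorem~\ref{asym}]
Every element of $C_c^\infty(N_t)$ has the form $u_tw$. So~\eqref{ground} and~\eqref{pert} give $\lambda_0(N_t)\ge\lambda+\overline{U_t}-C_1\varepsilon^2$. Letting $w$ approximate the constant $1$ in~\eqref{ground} gives $\lambda_0(N_t)\le\lambda+\overline{U_t}$. By Lemmas~\ref{defect} and~\ref{mass} and by~\eqref{orders},
\begin{equation}\label{mean}
\overline{U_t}=\frac{a_0}{m}\,t+\frac{2\pi\kappa\,\nu_1(S_1)^2}{m}\,|t|^\beta+o(|t|^\beta),
\end{equation}
and $\lambda_0(N_t)-\lambda$ has the same expansion.

In particular $\lambda_0(N_t)<1$ for small $t$. Theorem~\ref{known}(a) and Proposition~\ref{glue} then give $d(\rho_t)=1+\sqrt{1-\lambda_0(N_t)}$. The theorem follows, with
\[
a=-\frac{a_0}{2(\delta-1)m},\qquad b=\frac{\pi\kappa\,\nu_1(S_1)^2}{(\delta-1)m}>0 .\qedhere
\]
\end{proof}

\section{A Minimization Theorem}\label{min}

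Recall that $M$ is compact, orientable and hyperbolizable, with a boundary component of genus at least two. We first locate the local minima of the dimension. No further assumption on the topology is needed for this.

\begin{thm}\label{local}
If $\rho$ is a local minimum of $d$ on $AH(M)$ and $d(\rho)>1$, then $\rho\in MP(M)$.
\end{thm}

\begin{proof}
Suppose that $\rho\notin MP(M)$.

\textbf{Case (1):} $\rho$ is not geometrically finite. Then $d(\rho)=2$. By Theorem~\ref{knownfam}(b), $\rho$ is a limit of geometrically finite points of $AH(M)$. These have $d<2$ by Theorem~\ref{known}(c).

\textbf{Case (2):} $\rho$ is geometrically finite and has a rank one cusp. Apply Proposition~\ref{glue} and Theorem~\ref{asym} to its image. The representations $\rho_t\circ\rho$ lie in $AH(M)$ and tend to $\rho$ as $t\to0$. For small $t$ of a suitable sign, their dimension is less than $d(\rho)$.

In neither case is $\rho$ a local minimum.
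\end{proof}

\begin{thm}\label{main}
Let $M$ be acylindrical. Then the following statements hold.
\begin{itemize}
\item[(1)] The infimum $D(M)$ is attained, and every hyperbolic structure which attains it is geometrically finite and has no rank one cusp. If $\partial M$ contains no torus, every such structure is convex cocompact.
\item[(2)] There is $D'>D(M)$ such that $\{\rho\in AH(M):d(\rho)\le D'\}$ is a compact subset of $MP(M)$.
\end{itemize}
\end{thm}

\begin{proof}
By Theorem~\ref{knownfam}(c), $D(M)$ is the infimum of $d$ over the compact space $AH(M)$, on which $d>1$. It is attained because $d$ is lower semi-continuous. By Theorem~\ref{local}, every minimizer lies in $MP(M)$. This proves (1).

The set $AH(M)\setminus MP(M)$ is compact and contains no minimizer. By lower semi-continuity, the infimum of $d$ over it exceeds $D(M)$. Take $D'$ strictly between these two numbers. The set $\{d\le D'\}$ is closed in $AH(M)$, and (2) follows.
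\end{proof}

The dimension is real-analytic on the space of convex cocompact representations~\cite{BCLS}. So we obtain the following.

\begin{cor}
If $M$ is acylindrical and $\partial M$ contains no torus, then the Hausdorff dimension of the limit set has a critical point on the space of convex cocompact structures on $M$.
\end{cor}

\section{Consequences for Manifolds with Essential Annuli}\label{ann}

One might expect to approach $D(M)$ by pinching the essential annuli of $M$ and pulling the resulting pieces apart. This is how the value $1$ is approached for books of $I$-bundles in~\cite{CMT}. We now show that it can be better to keep the pieces at a finite distance. The gain from opening a cusp has order $|t|^\beta$, whereas attaching a piece of smaller dimension costs only $o(|t|^\beta)$.

\begin{prop}\label{amalg}
Let $\Gamma$ and $\Gamma'$ be non-elementary geometrically finite Kleinian groups. Let $q\in\Gamma$ and $q'\in\Gamma'$ generate maximal parabolic subgroups of rank one. If $d(\Gamma)>\max\{1,d(\Gamma')\}$, then the amalgam $\Gamma*_{q=q'}\Gamma'$ is isomorphic to a Kleinian group $\Gamma^\#$ with $d(\Gamma^\#)<d(\Gamma)$.
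\end{prop}

\begin{proof}
Apply Lemma~\ref{curve} and Proposition~\ref{glue} to both groups, with $q$ and $q'$ in the role of $q_1$, and with the same $R$ and $t\neq0$. Primes mark the objects belonging to $\Gamma'$. Both constructions use the same solid torus $V_{1,t}$ and the same map $\Psi=\Psi_{1,t}$.

The M\"obius involution $\iota(z)=1/(itz)$ is given by the matrix $J_t$. It commutes with the flow $\exp(\sigma J_t)$ and preserves the function $P$ of~\eqref{P}. Fix $L>4R$, and let $E$ be the half-disc from the proof of Lemma~\ref{tube}, with $R'=L^2$. As in that proof, $\exp(\sigma J_t)E$ can meet $\iota E$ only if $|\sigma|\le\sigma_0$. But $\iota E$ tends to $\infty$ as $t\to0$. So for small $t$ the sets $\Psi(\{h_1\le L^2\})$ and $\iota\Psi(\{h_1\le L^2\})$ are disjoint in $V_{1,t}$.

Remove $\Psi(\{h_1<R\})$ and $\iota\Psi(\{h_1<R\})$ from $V_{1,t}$. Attach $Y$ by $\Psi$ and $Y'$ by $\iota\Psi$, each with its remaining cusp pieces. As in Proposition~\ref{glue}, the interior of the result is a complete hyperbolic manifold $N^\#=\Hy/\Gamma^\#$, homeomorphic to the interior of a compact manifold. The piece between $Y$ and $Y'$ is the product of a circle and a disc. So van Kampen's theorem gives $\Gamma^\#\cong\Gamma*_{q=q'}\Gamma'$.

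Let $W=\iota\Psi(\{L\le h_1\le L^2\})$, which we also regard as a subset of $X_t$. We claim that
\begin{equation}\label{small}
\mu_t(W)=O(|t|^{2\beta}).
\end{equation}
On $W$ we have $u_t=v_{1,t}$. For $x$ in a bounded Euclidean set and $\xi\in S_1$, equivariance of $K$ and $|\det J_t|=r^2$ give
\[
K\bigl(\iota x,\exp(nJ_t)(\xi,1)\bigr)\le\frac{r^2y}{|c_n(1-it\xi z)+its_n(\xi-z)|^2}\le\frac{4r^2y}{|c_n|^2}
\]
for small $t$, because $|ts_n|\le Cr|c_n|$. Also $|c_n|\ge C^{-1}e^{|n|r/\sqrt2}$. Summing over $n$ gives $v_{1,t}(\iota x)\le Cr^{2\delta-1}y^\delta$, and~\eqref{small} follows.

Choose smooth functions $\theta,\theta'$ on $N^\#$ with $\theta^2+\theta'^2=1$ as follows. On the side of $W$ containing $Y$ we put $\theta=1$, and on the side containing $Y'$ we put $\theta'=1$. On $W$ both are fixed functions of $\log h_1/\log L$. Since $|\nabla\log h_1|\le1$ in $\Hy$, the function $\Theta=|\nabla\theta|^2+|\nabla\theta'|^2$ is at most $C(\log L)^{-2}$ once $t$ is small enough. By hypothesis $\lambda_0(N')>\lambda$. So we may fix $L$ such that, for all small $t$,
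\[
\Theta\le\min\Bigl\{\frac1{4C_0},\frac{\lambda_0(N')-\lambda}{2}\Bigr\}.
\]
For $f\in C_c^\infty(N^\#)$ we have
\begin{equation}\label{ims}
\int|\nabla f|^2=\int\bigl(|\nabla(\theta f)|^2-\Theta(\theta f)^2\bigr)+\int\bigl(|\nabla(\theta'f)|^2-\Theta(\theta'f)^2\bigr).
\end{equation}

The support of $\theta'$ is $(1+o(1))$-bilipschitz to a subset of $N'$. So the second integral on the right of~\eqref{ims} is at least $\bigl(\frac12(\lambda_0(N')+\lambda)-o(1)\bigr)\int(\theta'f)^2$.

The support of $\theta$ is isometric to a subset of $N_t$, so we may write $\theta f=u_tw$ with $w\in C_c^\infty(N_t)$. By~\eqref{poinc}, \eqref{small} and Lemma~\ref{mass},
\[
\int\Theta w^2\,d\mu_t\le\frac{\|w-\overline w\|^2+\overline w^2\mu_t(W)}{2C_0}\le\tfrac12\E(w)+C|t|^{2\beta}\|w\|^2 .
\]
By~\eqref{ground} and~\eqref{pert}, the first integral on the right of~\eqref{ims} is therefore at least $(\lambda+\overline{U_t}-C\varepsilon^2)\int(\theta f)^2$.

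Hence $\lambda_0(N^\#)\ge\lambda+\overline{U_t}-C\varepsilon^2$ for small $t$. By~\eqref{mean}, this exceeds $\lambda$ when $t\ne0$ is small and $a_0t\ge0$. Theorem~\ref{known}(a) now gives $d(\Gamma^\#)<d(\Gamma)$.
\end{proof}

Let $M$ be acylindrical with no torus in its boundary, and let $c$ be a homotopically non-trivial simple closed curve in $\partial M$. By acylindricity, $c$ generates a maximal cyclic subgroup of $\pi_1(M)$. The set of $\rho\in AH(M)$ for which $\rho(c)$ is parabolic is compact. It contains geometrically finite points, by Thurston's hyperbolization theorem for pared manifolds~\cite{Mo}. So $d$ attains on this set a minimum $D(M,c)\in(1,2)$, and does so at a geometrically finite representation. By Theorem~\ref{main}, $D(M,c)>D(M)$.

\begin{thm}\label{cyl}
Let $(M_1,c_1)$ and $(M_2,c_2)$ be two such pairs with $D(M_1,c_1)>D(M_2,c_2)$. Let $M$ be obtained by gluing $M_1$ to $M_2$ along annular neighborhoods of $c_1$ and $c_2$. Then $d$ attains its infimum on $AH(M)$. Every minimizer $\rho$ is convex cocompact and satisfies
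\[
1<d(\rho)<D(M_1,c_1).
\]
The compact manifold $M'$ with interior $N_\rho$ has incompressible boundary, is neither acylindrical nor an interval bundle, and attains its invariant $D(M')$.
\end{thm}

\begin{proof}
Write $\pi_1(M)=G_1*_{\langle c\rangle}G_2$, where $G_k=\pi_1(M_k)$ and $c=c_1=c_2$. Proposition~\ref{amalg}, applied to minimizers for the two pairs, shows that $\inf_{AH(M)}d<D(M_1,c_1)$.

Let $\rho_n$ be a minimizing sequence. By Theorem~\ref{knownfam}(c), after conjugating and passing to a subsequence, there are $g_n\in PSL_2(\C)$ such that
\[
\rho_n|_{G_1}\to\rho^1,\qquad g_n\,\rho_n|_{G_2}\,g_n^{-1}\to\rho^2 .
\]
By lower semi-continuity, $d(\rho^1)\le\lim d(\rho_n)<D(M_1,c_1)$. So $\rho^1(c)$ is loxodromic. Hence so is $\rho^2(c)$, which has the same squared trace.

After conjugating further by convergent sequences, we may assume that both $\rho_n(c)$ and $g_n\rho_n(c)g_n^{-1}$ have repelling fixed point $0$ and attracting fixed point $\infty$. Then $g_n(z)=\alpha_nz$ and $\rho_n(c)(z)=\omega_nz$, where $\omega_n$ converges to a number of modulus greater than $1$. Choose integers $k_n$ such that $\omega_n^{k_n}/\alpha_n$ stays in a compact subset of $\C\setminus\{0\}$. Precompose $\rho_n$ with the automorphism of $\pi_1(M)$ which is the identity on $G_1$ and conjugation by $c^{k_n}$ on $G_2$. This does not change the image of $\rho_n$, and the new sequence has a convergent subsequence. By Theorem~\ref{knownfam}(a), its limit minimizes $d$ on $AH(M)$.

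Any minimizer $\rho$ has $d(\rho)\ge d(\rho|_{G_1})>1$, so it lies in $MP(M)$ by Theorem~\ref{local}. The subgroup $\langle c\rangle$ is malnormal in $G_1$ and in $G_2$, and neither factor contains $\Z^2$. So $\pi_1(M)$ contains no $\Z^2$, and $\rho$ is convex cocompact.

Every hyperbolic structure on the interior of $M'$ gives a point of $AH(M)$. Hence $D(M')=d(\rho)$. This number exceeds $1$, so $M'$ is not an interval bundle. The group $\pi_1(M')$ is an amalgam of one-ended groups over an infinite subgroup. It is thus one-ended, and $\partial M'$ is incompressible. If $M'$ were acylindrical, it would be homeomorphic to $M$ by Johannson's theorem~\cite{Joh}. But $M$ contains an essential annulus.
\end{proof}

Finally, we check that the hypothesis of Theorem~\ref{cyl} can be met.

\begin{example}\label{ex}
Take any pair $(M_1,c_1)$ as above. The group $\pi_1(M_1)$ is non-abelian and residually finite, so there is a finite regular cover $M_2\to M_1$ with non-abelian deck group. The manifold $M_2$ is acylindrical. Let $c_2$ be a component of the preimage of $c_1$.

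Restrict a minimizer for $(M_1,c_1)$ to $\pi_1(M_2)$. The limit set does not change. Since the deck group is not cyclic, at least two rank one cusps lie over the cusp of $c_1$. Apply Theorem~\ref{asym} to one which is not the cusp of $c_2$. This lowers the dimension and keeps $c_2$ parabolic. Hence $D(M_2,c_2)<D(M_1,c_1)$.
\end{example}

\end{document}
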